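\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[centering,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand*\di{\mathop{}\!\mathrm{d}}
\renewcommand\epsilon{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short stability proof for line patterns]{A short proof of the stability theorem for line patterns of an anisotropic interaction model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We consider a particle model with anisotropic forces which originates in the simulation of fingerprints. For exponentially decaying repulsion along the vertical direction, a theorem of Carrillo, D\"uring, Kreusser and Sch\"onlieb states that a vertical line of many particles is stable if the force is cut off sharply at half the period, and unstable if the cutoff is shorter or slightly smoothed. We give a short, self-contained proof in which the eigenvalues of the exponential force are never computed. Stability follows from Taylor's formula and a sum of squares, directly for the finite particle system and for all decay rates at once. Instability follows because a function with nonnegative Fourier coefficients is nowhere rougher than at the origin. We also show that all but finitely many other directions are unstable.

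\medskip
\noindent{\bf Keywords.} Aggregation, pattern formation, linear stability, positive definite functions.

\noindent{\bf AMS.} 35B36, 35Q92, 42A82, 70F10, 82C22.

\section{Introduction}

Many patterns in biology are modelled as steady states of particles which repel each other at short distances and attract each other at long distances. For isotropic forces the basic example is a ring, whose stability can be decided one Fourier mode at a time \cite{BKSUV,KSUB}. The ridges of a fingerprint have a preferred direction, and K\"ucken and Champod \cite{KC} described them by forces which depend on a tensor field $T$. This leads to systems of the form
\begin{equation}\label{eq:general}
\frac{\di x_j}{\di t}=\frac1N\sum_{k\neq j}F(x_j-x_k,T(x_j)),\qquad j=1,\dots,N,
\end{equation}
which have been investigated, together with their continuum versions, in \cite{BDKMS,CDKS,CDKS2,DGHKS}.

For constant $T$, the stability of straight lines was analysed by Carrillo, D\"uring, Kreusser and Sch\"onlieb \cite{CDKS}. Their main result \cite[Theorem 4.12]{CDKS} concerns the vertical line on the unit torus and an exponentially decaying repulsion, cut off at a radius $R_c$ and smoothed over a width $\epsilon$. For large $N$, the line is stable in the limit $\epsilon\to0$ if $R_c=\frac12$. It is unstable in this limit if $R_c<\frac12$, and for all small $\epsilon>0$ whatever the value of $R_c$. Their proof, the only one we know of, evaluates the continuum eigenvalues in closed form and estimates the result in several cases, according to the decay rate and the parity of the mode. The sign of the $N$-particle eigenvalues is not checked separately. For stability this is an additional problem, since the continuum eigenvalues accumulate at zero.

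Our aim is a simpler proof of this theorem, restated as Theorem~\ref{th:main}, which includes the finite system. For stability, Taylor's formula writes the exponential as a positive combination of one linear function and of truncated squares. This removes the decay rate from the problem, and a sum of squares settles what remains. For instability, it suffices to observe a jump or a sharp corner at the cutoff.

The tools have classical origins. Reducing positivity to truncated powers is the method of P\'olya \cite{Polya} and Askey \cite{Askey}; see \cite{Gneiting}, and \cite{BCX} for this use of Taylor's formula. Our identity \eqref{eq:sos} is a discrete version of the known expression for the three-dimensional Fourier transform of Askey's function $(1-r)_+^2$ through the convolution of $1-\cos$ with itself \cite[Chapter 6]{Wendland}. Lemma~\ref{lem:paley} is a standard fact going back to Paley \cite{Paley}. The linearisation and the trace test for rotated lines are those of \cite{CDKS}. Everything we need from these sources is proved below.

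Section~\ref{sec:model} fixes the model. In Section~\ref{sec:lines} we linearise about a straight line and, as a by-product, treat the non-vertical directions. Section~\ref{sec:vertical} contains the main theorem, its proof and some remarks on its precise scope.

\section{Description of the model}\label{sec:model}

Let $\T=\R/\Z$. For the constant tensor field with axes $s=(0,1)$ and $l=(1,0)$, system \eqref{eq:general} on $\T^2$ reads
\begin{equation}\label{eq:model}
\frac{\di x_j}{\di t}=\frac1N\sum_{k\neq j}F(x_j-x_k),\qquad
F(d)=\begin{pmatrix}f_l^\epsilon(|d|)\,d_1\\ f_s^\epsilon(|d|)\,d_2\end{pmatrix}\quad\text{for } d\in[-\tfrac12,\tfrac12]^2,
\end{equation}
with $F$ extended periodically. The superscript refers to the cutoff. Given $R_c\in(0,\frac12]$, $\epsilon\in(0,R_c)$ and a smooth coefficient $f$, the function $f^\epsilon$ equals $f$ on $[0,R_c-\epsilon]$, vanishes on $[R_c,\infty)$, and in between is the cubic polynomial which makes it continuously differentiable.

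We write $\epsilon=0$ for the limit $\epsilon\to0$ of the force. Thus $f^0=f$ on $[0,R_c)$ and $f^0=0$ on $[R_c,\infty)$. On the circle $|d|=R_c$ the Jacobian $DF$ is then understood as its limit from the inside. This convention matters for our results only when $R_c=\frac12$ and $N$ is even. Remarks~\ref{rem:nonlinear} and~\ref{rem:order} explain why it is the appropriate one.

Functions $g$ on $[0,\frac12]$ are identified with even functions on $\T$, and we write $\hat g(m)=\int_\T g(r)\cos(2\pi mr)\di r$ and $x_+=\max\{x,0\}$.

\section{Stability/Instability of straight lines}\label{sec:lines}

\subsection{Straight lines and stability conditions}

Let $v\in\Z^2$ have coprime entries. The line $\bar x_k=kv/N$, $k=1,\dots,N$, is a steady state of \eqref{eq:model} because $F$ is odd. The linearised system is
\[
\frac{\di u_j}{\di t}=\frac1N\sum_{k=1}^N DF(kv/N)\,(u_j-u_{j-k}),\qquad j\in\Z/N\Z .
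\]
For integers $1\le m<N$ we set
\[
\Lambda_{N,m}[g]=\frac2N\sum_{k=1}^N g\Big(\frac kN\Big)\sin^2\frac{\pi mk}{N},\qquad
\Lambda_{\infty,m}[g]=2\int_\T g(r)\sin^2(\pi mr)\di r=\hat g(0)-\hat g(m).
\]
These functionals are positive and map the constant $1$ to $1$. As $DF$ is even, the mode $u_j=e^{2\pi imj/N}\xi$ evolves by $\dot\xi=M_N(m)\xi$, where $M_N(m)=\Lambda_{N,m}[r\mapsto DF(rv)]$. The remaining mode $m=0$ consists of the translations. The case $N=\infty$ is the continuum limit.

The line is \emph{unstable} if some $M_N(m)$ has an eigenvalue with positive real part. For fixed $m$ the Riemann sums $M_N(m)$ converge to $M_\infty(m)$. Hence \emph{instability for $N=\infty$ implies instability for all sufficiently large $N$}.

For the vertical line $v=(0,1)$ we have $DF(0,r)=\operatorname{diag}(K_1(r),K_2(r))$, so the eigenvalues are
\begin{equation}\label{eq:eigen}
\lambda_{i,N}(m)=\Lambda_{N,m}[K_i],\qquad\text{where}\quad K_1=f_l^\epsilon,\quad K_2=(rf_s^\epsilon)'\quad\text{on }[0,\tfrac12],
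\end{equation}
with left limits taken at $R_c$. Here the linearised system is symmetric, and the line is (linearly) \emph{stable} if no eigenvalue is positive.

Growing modes will be found with the following lemma.

\begin{lemma}\label{lem:paley}
Let $g$ be even and piecewise continuous on $\T$, continuous at $0$, and such that $\hat g(m)\ge0$ for all $m\in\Z$. Then $\sum_{m\in\Z}\hat g(m)=g(0)$ and $g$ has no jumps. If $g$ is continuous and piecewise $C^1$, then
\begin{equation}\label{eq:corner}
|g'(r+)-g'(r-)|\le 2|g'(0+)|\qquad\text{for all } r\in\T.
\end{equation}
\end{lemma}

\begin{proof}
Fej\'er's theorem at $0$ and monotone convergence give $\sum\hat g(m)=g(0)$. So the Fourier series converges uniformly, and $g$ agrees almost everywhere with its continuous sum. For continuous $g$ it follows that
\[
|g(r+h)-2g(r)+g(r-h)|\le\sum_{m\in\Z}2\hat g(m)\big(1-\cos(2\pi mh)\big)=2\big(g(0)-g(h)\big).
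\]
Divide by $h$ and let $h\downarrow0$.
\end{proof}

\subsection{Instability of horizontal and rotated lines}

The next result is not needed for the main theorem. It contains the instability of horizontal and nearly horizontal lines \cite[Theorems 3.8 and 3.9]{CDKS}, and it allows different windings of a line to interact.

\begin{proposition}\label{prop:rotated}
Let the coefficients in \eqref{eq:model} be any functions $f_l,f_s\in C^1([0,\infty))$ which vanish on $[R_c,\infty)$.
\begin{enumerate}
\item[(i)] If $\int_0^{R_c}f_s>0$, the horizontal line is unstable for $N=\infty$.
\item[(ii)] If $\int_0^{R_c}f_l\le0$, and $f_l\le0$, $f_l\not\equiv0$ on $[r_0,R_c]$ for some $r_0>0$, then all but finitely many directions $v$ are unstable for $N=\infty$.
\end{enumerate}
Each of these lines is therefore unstable for all sufficiently large $N$.
\end{proposition}

\begin{proof}
(i) The matrix $DF(r,0)$ is diagonal with second entry $f_s(r)$, and $\Lambda_{\infty,m}[f_s]\to\hat f_s(0)>0$ as $m\to\infty$.

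(ii) Let $G(x)=\int_\T F_1(x,y)\di y$ be the averaged force, as in \cite{CDKS2}, and let $g(x)=G'(x)=\int_\T\operatorname{div}F(x,y)\di y$. Then $\hat g(0)=0$ and $g(0)=2\int_0^{R_c}f_l\le0$, while $g\not\equiv0$ because $G(r_0)<0=G(0)$. By Lemma~\ref{lem:paley}, $\hat g(j)<0$ for some $j\ge1$. Put $h(x,y)=(1-\cos(2\pi jx))\operatorname{div}F(x,y)$. For $v_1\ne0$,
\[
\operatorname{trace}M_\infty(j|v_1|)=\int_\T h(rv)\di r\longrightarrow\int_{\T^2}h=-\hat g(j)>0\qquad\text{as }|v|\to\infty .
\]
Indeed, averages along the lines converge to the average over $\T^2$ for every character, since a nonzero integer vector is orthogonal to only two admissible $v$. By uniform approximation they do so for every continuous function.
\end{proof}

\section{Stability of vertical lines for exponential force coefficients}\label{sec:vertical}

\subsection{Linear and quadratic force coefficients}

We start with the coefficients $\frac12-r$ and $(t-r)_+^2$, where $0<t\le\frac12$. By \eqref{eq:eigen}, their kernels $K_2$ are $2(\frac14-r)$ and
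\[
q_t(r)=(t-r)_+(t-3r).
\]

\begin{lemma}\label{lem:blocks}
Let $3\le N\le\infty$ and $1\le m<N$.
\begin{enumerate}
\item[(a)] $\Lambda_{N,m}[r]\ge\frac14$, with equality exactly if $m$ is even and $N$ is even or infinite.
\item[(b)] $\Lambda_{N,m}[q_t]\le0$ for all $t\in(0,\frac12]$, with strict inequality on an open interval of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be finite and $\phi=\pi m/N$, and write $\Delta p_k=p_{k+1}-2p_k+p_{k-1}$. Since $\Delta\cos2k\phi=-4\sin^2\phi\cos2k\phi$, summation by parts gives
\begin{equation}\label{eq:parts}
2\sum_k p_k\sin^2k\phi=\sum_kp_k+\frac1{4\sin^2\phi}\sum_k\Delta p_k\cos2k\phi ,
\end{equation}
both for sequences on $\Z/N\Z$ and for finitely supported sequences on $\Z$.

(a) Take $p_k=\operatorname{dist}(k,N\Z)$ and $n=\lfloor N/2\rfloor$. Then $\Delta p=2\delta_0-\delta_n-\delta_{-n}$ on $\Z/N\Z$, so that
\begin{equation}\label{eq:linear}
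N^2\Lambda_{N,m}[r]=\Big\lfloor\frac{N^2}4\Big\rfloor+\frac{\sin^2n\phi}{\sin^2\phi}.
\end{equation}
This settles even $N$. For odd $N$ the last term exceeds $\frac14$, because $0<\sin\phi=|\sin2n\phi|<2|\sin n\phi|$.

(b) We have $\Lambda_{N,m}[q_t]=2N^{-3}Q(Nt)$, where
\[
Q(\tau)=\sum_{k\in\Z}(\tau-|k|)_+(\tau-3|k|)\sin^2k\phi,\qquad\tau\ge0.
\]
For an integer $n\ge1$ take $p_k=(n-|k|)_+(n-3|k|)$. Then $\sum p_k=n$, and $\Delta p_k$ equals $6-8n$ for $k=0$, $6$ for $0<|k|<n$, $3-2n$ for $|k|=n$, and $0$ otherwise. Hence \eqref{eq:parts} yields
\begin{equation}\label{eq:sos}
\begin{split}
-Q(n)\sin^2\phi&=\frac n2\cos^2\phi+n\cos^2n\phi-\frac34\cot\phi\,\sin2n\phi\\
&=\sum_{j=1}^n\Big(\cos\phi\,\cos\big((n+1-2j)\phi\big)-\cos n\phi\Big)^2 .
\end{split}
\end{equation}
The first line uses $\sum_{|k|<n}\cos2k\phi+\cos2n\phi=\cot\phi\sin2n\phi$. For the second, expand the squares and use $\sum_{j=1}^n\cos((n+1-2j)\psi)=\sin n\psi/\sin\psi$ with $\psi=\phi$ and $\psi=2\phi$; the case $\phi=\frac\pi2$ follows by continuity.

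Thus $Q\le0$ at the integers. On each interval $[n,n+1]$, $n\ge0$, it is a sum of convex quadratic polynomials, so $Q\le0$ everywhere. Moreover, $Q(\tau)=2(\tau-1)(\tau-3)\sin^2\phi<0$ for $1<\tau<\frac32$.

Finally, let $N\to\infty$ in \eqref{eq:linear}, and in \eqref{eq:sos} with $n=\lfloor Nt\rfloor$. We obtain
\[
\Lambda_{\infty,m}[r]=\frac14+\frac{\sin^2(\pi m/2)}{\pi^2m^2},\qquad
\Lambda_{\infty,m}[q_t]=-\frac2{\pi^2m^2}\int_0^t\big(\cos\pi m(t-2r)-\cos\pi mt\big)^2\di r,
\]
which proves both claims for $N=\infty$.
\end{proof}

\subsection{Exponential force coefficients}

The following class of forces contains that of \cite[Assumption 4.11]{CDKS}. There our $\kappa$ is called $e_s$, and \eqref{eq:condl} is required for all $\rho<R_c$ close to $R_c$.

\begin{assumption}\label{ass}
For some $c,\kappa>0$ and $0\le\epsilon<R_c$, the coefficient along $s$ is
\[
f_s^\epsilon(r)=\begin{cases}
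c\,e^{-\kappa r}-c\,e^{-\kappa(R_c-\epsilon)},&0\le r\le R_c-\epsilon,\\[1mm]
-c\kappa\, e^{-\kappa(R_c-\epsilon)}\Big(\dfrac{(r-R_c)^3}{\epsilon^2}+\dfrac{(r-R_c)^2}{\epsilon}\Big),&R_c-\epsilon<r<R_c,\\[1mm]
0,&r\ge R_c .
\end{cases}
\]
The coefficient along $l$ is the cutoff $f_l^\epsilon$ of one of the following functions.
\begin{enumerate}
\item[(L)] $f_l(r)=a_lr+b_l$, where $b_l>0$ and $a_l\le-2b_l/R_c$.
\item[(E)] $f_l(r)=c_1e^{-\kappa_1r}-c_2e^{-\kappa_2r}$, where $c_1>c_2>0$, $\kappa_1>\kappa_2>0$ and, for some $\rho\in(0,R_c)$,
\begin{equation}\label{eq:condl}
\int_0^\rho f_l(r)\big(1-\cos(2\pi mr)\big)\di r\le0\qquad\text{for all }m\in\N .
\end{equation}
\end{enumerate}
\end{assumption}

\begin{theorem}\label{th:main}
Under Assumption~\ref{ass}, the vertical line has the following properties for every decay rate $\kappa>0$.
\begin{enumerate}
\item[(i)] If $R_c=\frac12$ and $\epsilon=0$, it is stable for all sufficiently large $N$, and for all $N\ge3$ in case {\rm(L)}. For these $N$ and for $N=\infty$, all eigenvalues \eqref{eq:eigen} are negative, except that $\lambda_{1,N}(m)=0$ in case {\rm(L)} when $a_l=-4b_l$, $m$ is even and $N$ is even or infinite.
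\item[(ii)] If $R_c<\frac12$ and $\epsilon=0$, it is unstable for $N=\infty$ and for all sufficiently large $N$.
\item[(iii)] If $R_c\le\frac12$ and $0<\epsilon\le\frac12R_ce^{-\kappa R_c}$, it is unstable for $N=\infty$ and for all sufficiently large $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(i), vertical perturbations.} Taylor's formula at $\frac12$ gives, for $0\le r\le\frac12$,
\[
f_s^0(r)=c\kappa e^{-\kappa/2}\big(\tfrac12-r\big)+\frac{c\kappa^2}2e^{-\kappa/2}\big(\tfrac12-r\big)^2+\frac{c\kappa^3}2\int_0^{1/2}e^{-\kappa t}(t-r)_+^2\di t .
\]
Multiplying by $r$ and differentiating, we get
\[
K_2=2c\kappa e^{-\kappa/2}\big(\tfrac14-r\big)+\frac{c\kappa^2}2e^{-\kappa/2}q_{1/2}+\frac{c\kappa^3}2\int_0^{1/2}e^{-\kappa t}q_t\di t .
\]
By Lemma~\ref{lem:blocks}, $\lambda_{2,N}(m)<0$ for all $3\le N\le\infty$ and $1\le m<N$.

\emph{(i), horizontal perturbations.} In case (L), Lemma~\ref{lem:blocks}(a) gives
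\[
\lambda_{1,N}(m)=b_l+a_l\Lambda_{N,m}[r]\le b_l+\tfrac14a_l\le0,
\]
with the stated cases of equality.

In case (E), $f_l(0)>0$, so by \eqref{eq:condl} $f_l$ is negative somewhere in $(0,\rho)$. As $e^{\kappa_2r}f_l(r)$ decreases, $f_l<0$ on $[\rho,\frac12]$. Therefore
\[
\lambda_{1,\infty}(m)\le4\int_\rho^{1/2}f_l(r)\sin^2(\pi mr)\di r\le-2\gamma
\]
with some $\gamma>0$ independent of $m$, since the integral is negative for each $m$ and has a negative limit. Choose a cosine polynomial $P$ with $|f_l-P|\le\gamma/2$ on $[0,\frac12]$. The $N$-point Riemann sum is exact for trigonometric polynomials of degree less than $N$. So $\Lambda_{N,m}[P]=\Lambda_{\infty,m}[P]$ if $N>2\deg P$ and $m\le N/2$, and then $\lambda_{1,N}(m)\le-\gamma$. The symmetry $m\mapsto N-m$ covers the other modes.

\emph{(ii) and (iii).} Since $rf_s^\epsilon(r)$ is Lipschitz and vanishes at $0$ and $\frac12$, we have $\hat K_2(0)=0$ and $\lambda_{2,\infty}(m)=-\hat K_2(m)$. If none of these eigenvalues were positive, Lemma~\ref{lem:paley} would apply to $K_2$. In case (ii) this is impossible, because $K_2$ jumps from $-c\kappa R_ce^{-\kappa R_c}$ to $0$ at $R_c$. In case (iii), $K_2$ is continuous and piecewise smooth, and $K_2'(R_c+)$ equals $0$ if $R_c<\frac12$ and $-K_2'(R_c-)$ if $R_c=\frac12$. Hence
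\[
|K_2'(R_c+)-K_2'(R_c-)|\ge|K_2'(R_c-)|=\frac{2c\kappa R_c}{\epsilon}\,e^{-\kappa(R_c-\epsilon)}>4c\kappa=2|K_2'(0+)|,
\]
contrary to \eqref{eq:corner}. In both cases the line is unstable for $N=\infty$, and hence for all sufficiently large $N$.
\end{proof}

The proof is now complete. The following remarks concern the meaning of the phrases ``in the limit $\epsilon\to0$'' and ``$0<\epsilon\ll R_c$'' in \cite[Theorem 4.12]{CDKS}.

\begin{remark}\label{rem:nonlinear}
Apart from the borderline case $a_l=-4b_l$, part (i) gives asymptotic stability up to translations for the nonlinear system \eqref{eq:model} with $\epsilon=0$ and large $N$. This statement involves no convention for $DF$. Indeed, $F$ is smooth near every difference $\bar x_j-\bar x_k$, $j\ne k$, other than $(0,\frac12)$, and there
\[
F\big((0,\tfrac12)+\eta\big)=\big(\vartheta(\eta) f_l(\tfrac12)\eta_1,\;K_2(\tfrac12)\eta_2\big)+\mathcal O(|\eta|^2),\qquad\vartheta(\eta)\in\{0,1\}.
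\]
The proof gave $\lambda_{1,N}(m)\le-\gamma$ with some $\gamma>0$ independent of $m$ and of large $N$. Subtract the conserved mean from the perturbation $u$, and denote its horizontal and vertical parts by $u^{(1)},u^{(2)}\in\R^N$. Along any absolutely continuous solution,
\[
\frac12\frac{\di}{\di t}|u|^2\le\Big(-\gamma+\frac{2|f_l(\frac12)|}N\Big)|u^{(1)}|^2+\max_{1\le m<N}\lambda_{2,N}(m)\,|u^{(2)}|^2+\mathcal O(|u|^3).
\]
For each large $N$, small perturbations thus decay exponentially.
\end{remark}

\begin{remark}\label{rem:order}
The proof in \cite{CDKS} lets $\epsilon\to0$ in the continuum eigenvalues. By dominated convergence, the limits are our $\lambda_{i,\infty}(m)$ for $\epsilon=0$, whose signs are given by Theorem~\ref{th:main}. One could instead fix $N$, linearise for $\epsilon>0$, and then let $\epsilon\to0$. For $R_c=\frac12$ and odd $N$ this again gives the eigenvalues in (i).

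For large even $N$, however, stability fails in this order of limits. Smoothing removes the contribution of the particle at distance $\frac12$, so for odd $m$ the limiting eigenvalue is $\lambda_{2,N}(m)+c\kappa e^{-\kappa/2}/N$. For $p_k=K_2(k/N)$ we have $\sum|\Delta p_k|=\mathcal O(1/N)$ and, by the trapezoidal rule, $\sum p_k=\mathcal O(1/N)$. So \eqref{eq:parts} gives $\lambda_{2,N}(m)=\mathcal O(N^{-2})$ for $N/4\le m\le3N/4$, and the limiting eigenvalue is positive.
\end{remark}

\begin{remark}\label{rem:threshold}
The bound on $\epsilon$ in (iii) has to depend on $\kappa$. Fix $0<\epsilon<R_c$ and extend $K_2$ from $[-\frac12,\frac12]$ to $\R$ by zero. It differs from $c(1-\kappa|r|)e^{-\kappa|r|}$ by a continuous integrable function whose derivative has total variation $\mathcal O(\kappa^2e^{-\kappa(R_c-\epsilon)})$ as $\kappa\to\infty$. Taking Fourier transforms at $\omega=2\pi m$, we find
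\[
\omega^2\lambda_{2,\infty}(m)=-\frac{4c\kappa\,\omega^4}{(\kappa^2+\omega^2)^2}+\mathcal O\big(\kappa^2e^{-\kappa(R_c-\epsilon)}\big)
\]
uniformly in $m\ge1$. For large $\kappa$ all these eigenvalues are negative. So are all $\lambda_{1,\infty}(m)$ in case (L) if $-a_l$ is large.
\end{remark}

\subsection{Summary}

Table~\ref{table} collects the conclusions for the vertical line and the reason for each.

\begin{table}[h]
\caption{The vertical line for sufficiently many particles under Assumption~\ref{ass}.}\label{table}
\begin{tabular}{lll}
\hline\noalign{\smallskip}
Cutoff & $R_c<\frac12$ & $R_c=\frac12$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
$\epsilon=0$ & unstable (jump of $K_2$) & stable (Lemma~\ref{lem:blocks})\\[1mm]
$0<\epsilon\le\frac12R_ce^{-\kappa R_c}$ & unstable (corner of $K_2$) & unstable (corner of $K_2$)\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

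\end{document}
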